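\documentclass[11pt,a4paper]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{prob}{Problem}
\newtheorem*{ans}{Answer}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\st}{st}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\M}{{\mathscr M}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cont}{{\mathfrak c}}
\newcommand{\pe}{\preccurlyeq}
\newcommand{\lv}{\rightsquigarrow}
\newcommand{\emp}{\varepsilon}

\title{Ideal clones: The intervals above them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

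\begin{abstract}
An ideal of subsets of a countably infinite set induces a clone, whose
members are the operations preserving the ideal. We determine which lattices
occur as intervals of the clone lattice above such a clone: they are exactly
the intervals of congruence lattices of semilattices with operators of size
at most continuum. A finite lattice occurs iff it is meet-semidistributive.
All of these intervals can be found between two fixed ideal clones.
\end{abstract}

\maketitle

\section{Clones, ideals, and intervals}

Throughout, $X$ is a countably infinite set, $\O$ is the set of finitary
operations on $X$, and $\cont=2^{\aleph_0}$. The \emph{clones} on $X$ are the
composition-closed subsets of $\O$ containing the projections, and $\Cl(X)$
is the lattice they form under inclusion. By an \emph{ideal} we mean a proper
ideal of subsets of $X$ which contains the finite sets. Each ideal $I$
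determines the \emph{ideal clone}
$$
 \C_I=\{f\in\O: f[A^n]\in I\text{ for all }A\in I\},
$$
where $n$ stands for the arity of $f$.

Goldstern and Shelah \cite{GS02} used the clones of prime ideals to produce
$2^\cont$ dual atoms (\emph{precomplete clones}) of $\Cl(X)$. Since then, the
main concern has been the position of ideal clones in this lattice.
Cz\'edli and Heindorf \cite{CH01} characterized the precomplete ones.
Beiglb\"ock, Goldstern, Heindorf and Pinsker \cite{BGHP} showed that there is
a precomplete clone above each ideal clone, and that any such clone again
comes from an ideal. Answering a question from \cite{CH01}, Goldstern and
Pinsker \cite{GP} proved that no clone lies strictly between two particular
ideal clones on $\omega\times\omega$: that of the sets whose horizontal
sections are of bounded finite size, and that of the sets whose horizontal
sections are finite.

The lattice $\Cl(X)$ as a whole is as complicated as its size permits. By a
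theorem of Pinsker \cite{Pin07}, every algebraic lattice with at most $\cont$
compact elements is one of its complete sublattices; see also the survey
\cite{GPsurvey}. We will see that the part of $\Cl(X)$ above an ideal clone
is different, in that it obeys a non-trivial law, and we will describe its
possible intervals exactly.

The closest earlier result we know of concerns \emph{local} clones, that is,
clones closed under pointwise convergence. Goldstern and Shelah
\cite{GSlarge} realized the congruence lattice of an arbitrary semilattice as
an interval in a lattice of local clones. Ideal clones are dense in $\O$, so
the lattice of local clones does not see the intervals studied here.

\section{The general question and its answer}

The theorem of \cite{GP} computes one interval above one ideal clone. We
consider all of them at once.

\begin{prob}
Which lattices are isomorphic to an interval of $\Cl(X)$ that lies above an
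ideal clone?
\end{prob}

A \emph{semilattice with operators} is a join-semilattice $S$ together with
a set of endomorphisms of $(S,\vee)$. We write $\Con(S)$ for the lattice of
those semilattice congruences which the operators preserve. A lattice is
\emph{meet-semidistributive} iff $x\wedge a=x\wedge b$ always implies
$x\wedge(a\vee b)=x\wedge a$.

\begin{ans}
The intervals of the lattices $\Con(S)$ with $|S|\leq\cont$. The finite ones
among them are the finite meet-semidistributive lattices.
\end{ans}

More precisely, we prove the following in ZFC.

\begin{thm}\label{main}
There are ideals $I,J$ on $X$ with $\C_I\subseteq\C_J$ such that for every
lattice $L$ the following are equivalent.
\begin{itemize}
\item[(a)] $L$ is isomorphic to an interval of $[\C_I,\C_J]$.
\item[(b)] $L$ is isomorphic to an interval of $[\C_{I'},\O]$ for some
ideal $I'$.
\item[(c)] $L$ is isomorphic to an interval of $\Con(S)$ for some
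semilattice with operators $S$ with $|S|\leq\cont$.
\end{itemize}
These conditions imply
\begin{itemize}
\item[(d)] $L$ is meet-semidistributive,
\end{itemize}
and for finite $L$ they are equivalent to \textup{(d)}.
\end{thm}

For infinite lattices, (c) cannot be replaced by (d), even if we require $L$
to be algebraic with at most $\cont$ compact elements
(Proposition~\ref{counter}).

Adaricheva and Nation \cite{AN12} proved that the lattice of subquasivarieties
of any quasivariety is dual to some $\Con(S)$, where $S$ is countable if the
signature is. Day \cite{Day77} proved that every non-trivial lattice identity
fails in a finite semidistributive lattice. Hence:

\begin{cor}
The five-element modular non-distributive lattice $M_3$ does not embed above
any ideal clone. On the other hand, the interval $[\C_I,\C_J]$ of
Theorem~\ref{main} satisfies no non-trivial lattice identity, and the dual of
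the subquasivariety lattice of every quasivariety of countable signature is
one of its intervals.
\end{cor}

The finite case of Theorem~\ref{main} should be compared with the theorem of
Adaricheva, Gorbunov and Tumanov \cite{AGT03} that every finite
join-semidistributive lattice is a \emph{sublattice} of a lattice of
quasivarieties. We do not determine which lattices occur as an entire
filter $[\C_I,\O]$.

\section{The proof}

The implication from (a) to (b) is trivial. In Part~1 we show that (b)
implies (c) and that (c) implies (d). Most of the work goes into the
implication from (c) to (a): the ideals are defined in Part~2, an auxiliary
family of unary operations is constructed in Part~3, and the interval is
computed in Part~4. Part~5 derives (c) from (d) for finite lattices, and
Part~6 contains the infinite counterexample.

It is convenient to handle congruences as quasiorders.

\begin{defn}
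An \emph{entailment} on a semilattice with operators $S$ is a transitive
relation $\pe$ which contains the order of $S$, is preserved by the
operators, and satisfies $t\vee t'\pe s$ whenever $t\pe s$ and $t'\pe s$.
\end{defn}

For $\theta\in\Con(S)$, write $t\pe_\theta s$ iff $(s\vee t,s)\in\theta$. As
is well known, $\theta\mapsto{\pe_\theta}$ is an isomorphism from $\Con(S)$
onto the lattice of entailments; its inverse takes an entailment to the
associated equivalence relation.

\subsection*{Part 1: From clones to semilattices}

An operation is \emph{conservative} iff its value is always one of its
arguments. Let $\K$ be the clone generated by the conservative operations and
the operations with finite range. Every ideal clone contains $\K$, so the
next lemma shows that (b) implies (c). Its proof is modelled on the
representation in \cite{AN12}.

\begin{lem}
$[\K,\O]$ is isomorphic to an interval of $\Con(S)$ for a semilattice with
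operators $S$ of size $\cont$.
\end{lem}

\begin{proof}
Let $S$ consist of the finite subsets of $X^X$, with union as its join. Fix
$o\in X$. For $g\in X^X$ and a partial map $e$ from $X$ to $X$, let $g^e$
equal $g\circ e$ on $\dom(e)$ and $o$ elsewhere. The operators of $S$ are the
maps $\Gamma\mapsto\Gamma^e=\{g^e:g\in\Gamma\}$.

For a clone $\D\supseteq\K$, put $\Delta\pe^\D\Gamma$ iff each $g\in\Delta$
has the form $f(\gamma_1,\ldots,\gamma_n)$, where $f\in\D$ and each
$\gamma_i$ lies in $\Gamma$ or has finite range. In this situation, $g^e$
equals $f(\gamma_1^e,\ldots,\gamma_n^e)$ on $\dom(e)$ and $o$ elsewhere. This
case distinction can be made by a conservative operation, which compares two
maps of finite range that agree exactly on $\dom(e)$. Hence the operators
preserve $\pe^\D$, and it is an entailment.

Let $(\gamma_1,\ldots,\gamma_n):X\to X^n$ be a bijection. Composing with its
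inverse, we see that an $n$-ary $f$ lies in $\D$ iff
\begin{equation}\label{rule}
 \{f(\gamma_1,\ldots,\gamma_n)\}\pe\{\gamma_1,\ldots,\gamma_n\}
\end{equation}
holds for ${\pe}={\pe^\D}$. So $\D\mapsto{\pe^\D}$ is an order embedding.

Now let $\pe$ be an entailment between $\pe^\K$ and $\pe^\O$. The operations
$f$ which satisfy \eqref{rule} for \emph{all} $\gamma_1,\ldots,\gamma_n\in X^X$
form a clone $\D\supseteq\K$, and ${\pe^\D}\subseteq{\pe}$. For the converse,
let $\{g\}\pe\Gamma$. Since ${\pe}\subseteq{\pe^\O}$, we can write
$g=f\circ\gamma$, where $\gamma=(\gamma_1,\ldots,\gamma_n)$ lists $\Gamma$
and some maps of finite range. We may assume that $f$ equals $o$ outside the
range $R$ of $\gamma$. Given any $\delta=(\delta_1,\ldots,\delta_n)$, choose
$e$ with domain $\delta^{-1}[R]$ such that $\gamma\circ e=\delta$ there. Then
$$
 \{f\circ\delta\}=\{g^e\}\pe\Gamma^e\pe^\K\{\delta_1,\ldots,\delta_n\}.
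$$
Thus $f\in\D$, and $\{g\}\pe^\D\Gamma$.
\end{proof}

That (c) implies (d) goes back to Papert \cite{Pap64}. We include the proof,
since Part~6 needs a quantitative form of it. For elements $x,a,b$ of a
lattice, define the following variant of the terms of J\'onsson and Rival
\cite{JR79}:
$$
 x^{(1)}=(x\wedge a)\vee(x\wedge b),\qquad
 x^{(l+1)}=\bigl(x\wedge(a\vee x^{(l)})\bigr)\vee
           \bigl(x\wedge(b\vee x^{(l)})\bigr).
$$
This is an increasing sequence below $x$.

\begin{lem}\label{chain}
Let $x,a,b\in\Con(S)$, and let $s\leq t$ with $(s,t)\in x$. If $s$ and $t$
are joined by a chain of $N\geq1$ links from $a\cup b$, then
$(s,t)\in x^{(N)}$. Consequently, $\Con(S)$ is meet-semidistributive.
\end{lem}

\begin{proof}
Replacing each member of the chain by its join with the earlier members, we
obtain $s=s_0\leq\cdots\leq s_N$ with links in $a\cup b$ and $t\leq s_N$. Let
$x^{(0)}$ be the trivial congruence. We have $t\pe_x s_i$ for all $i$, so
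induction on $l$ gives $t\pe_{x^{(l)}}s_{N-l}$. This proves the first
assertion. If $x\wedge a=x\wedge b$, then $x^{(N)}=x\wedge a$ for all
$N\geq1$, and hence $x\wedge(a\vee b)=x\wedge a$.
\end{proof}

\subsection*{Part 2: The two ideals}

In Parts 2--4, a \emph{real} is an element of $2^\omega$, a \emph{letter} is
an element of $2^{<\omega}$, and $X$ is the set of \emph{words}, that is, of
non-empty finite sequences of letters. We write $|x|$ for the length of the
word $x$, $\pi(x)$ for its first letter, and $x\sqsubseteq y$ iff $y$ extends
or equals $x$. A set of words is \emph{open} iff it is closed under
extension. A set $A$ of words is \emph{nowhere dense} iff every word has an
extension which has no extension in $A$. Nowhere dense sets of letters are
defined in the same way. In both cases the nowhere dense sets form a proper
ideal containing the finite sets.

Fix an ultrafilter $p$ on the set of letters which has no nowhere dense
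member, and set
$$
 J=\{A\subseteq X:\pi[A]\notin p\}.
$$
Let $\M$ be the set of those operations $f$ for which there is $A\in J$ such
that $f(x_1,\ldots,x_n)\in A\cup\{x_1,\ldots,x_n\}$ for all
$x_1,\ldots,x_n\in X$.

\begin{lem}\label{rigid}
There is an ideal $I$ with $\C_I\subseteq\M$.
\end{lem}

\begin{proof}
We use the classical fact that sequences with distinct limits are almost
disjoint. Limits are taken in the compact metric space $2^{\leq\omega}$.

Enumerate $\O\setminus\M$ as $(f_\xi:\xi<\cont)$. At stage $\xi$, let $n$ be
the arity of $f_\xi$, and let $B$ be the set of values
$f_\xi(x_1,\ldots,x_n)\notin\{x_1,\ldots,x_n\}$. Since $\pi[B]\in p$, the set
$\pi[B]$ has $\cont$ limit points. Pick a limit point $r_\xi\in2^\omega$
different from all the points $r_\eta$ and $r_{\eta,i}$ named at earlier
stages. Choose distinct words
$$
 y^k=f_\xi(x^k_1,\ldots,x^k_n)\notin\{x_1^k,\ldots,x_n^k\}\qquad(k\in\omega)
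$$
with $\pi(y^k)\to r_\xi$. Passing to a subsequence, we arrange that each
$(x^k_i)_k$ is constant or injective, that $\pi(x^k_i)$ converges to a point
$r_{\xi,i}$, and that the sets
$$
 Y_\xi=\{y^k:k\in\omega\},\qquad E_\xi=\{x_i^k:k\in\omega,\ 1\leq i\leq n\}
$$
are disjoint.

Each earlier stage $\eta$ has produced a non-principal ultrafilter $q_\eta$
on $X$ with $Y_\eta\in q_\eta$. The set $\{x^k_i:k\in\omega\}$ can lie in
$q_\eta$ only if it is infinite and $r_{\xi,i}=r_\eta$. For each $i$ this
concerns at most one $\eta$, and we get rid of it by splitting the sequence
into two infinite halves and keeping a suitable one. So we may assume that
$E_\xi\notin q_\eta$ for all $\eta<\xi$. Finally, let $q_\xi$ be a
non-principal ultrafilter containing $Y_\xi$.

We have $E_\xi\notin q_\xi$ by disjointness, and $E_\xi\notin q_\eta$ for
$\eta>\xi$ by the choice of $r_\eta$. Let $I$ consist of the sets which lie
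in no $q_\eta$. Then $E_\xi\in I$, whereas
$f_\xi[E_\xi^n]\supseteq Y_\xi\notin I$. So no $f_\xi$ lies in $\C_I$.
\end{proof}

To derive (a) from (c), it is now enough to prove the following.

\begin{prop}\label{real}
For every semilattice with operators $S$ with $|S|\leq\cont$ there are clones
$\D_0\subseteq\D_1$ such that $\M\subseteq\D_0$, $\D_1\subseteq\C_J$, and
$\Con(S)$ is isomorphic to an interval of $[\D_0,\D_1]$.
\end{prop}

\subsection*{Part 3: A free system of addresses}

Fix $S$ as in Proposition~\ref{real}. If we adjoin a new least element fixed
by all operators, the old congruence lattice becomes an interval of the new
one. So we assume that $S$ has a least element $0$ fixed by all operators. We
also assume that there are at most $\cont$ operators: for each quadruple
$(s,t,s',t')$, it suffices to keep one operator mapping $(s,t)$ to $(s',t')$,
if there is any.

Let $U$ be an ultrafilter on $X$ which has no nowhere dense member and
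contains $\pi^{-1}[Z]$ for all $Z\in p$. It exists because the latter sets are
non-empty and open. We say that a property of words holds \emph{eventually}
iff it holds on an open set belonging to $U$. For example, $|x|\geq l$ holds
eventually for each $l$. For $A\subseteq X$ put
$$
 O_A=\{x:\text{every extension of $x$ has an extension in }A\}.
$$
This set is open and $A\setminus O_A$ is nowhere dense, so $A\in U$ implies
$O_A\in U$.

For a word $x$ and a real $\alpha$, let $x*\alpha$ be the word $x$ followed by
the letter $\alpha{\upharpoonright}|x|$.

\begin{defn}
A \emph{step} is a symbol $c$ equipped with
\begin{itemize}
\item a real $\alpha_c$, its \emph{tag};
\item a map $x\mapsto xc$ on $X$ such that $x*\alpha_c\sqsubseteq xc$;
\item a \emph{label} $\ell(c)\in S$;
\item a map $\chi_c:S\to S$ which is an operator, the identity, or
constantly $0$.
\end{itemize}
Given a set of steps, an \emph{address} is a finite sequence
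$v=c_1\cdots c_n$ of them; the empty address is $\emp$. It acts on $X$ by
$xv=(\cdots(xc_1)\cdots)c_n$. We put
$\chi_v=\chi_{c_1}\circ\cdots\circ\chi_{c_n}$, $\ell(\emp)=0$, and
$\ell(vc)=\chi_v(\ell(c))$.
\end{defn}

Thus $x\sqsubseteq xv$, and $\ell(vw)=\chi_v(\ell(w))$ for $w\neq\emp$.

The difficulty in Part~4 will be that one operation can behave differently at
infinitely many tuples of addresses. We prepare for this by adding steps
which run diagonally through any given sequence of tuples.

\begin{defn}
A \emph{request} consists of a number $r\geq1$, sets $A_j\in U$, and
addresses $z^j_1,\ldots,z^j_r$ ($j\in\omega$) with the following property: for
all $q\neq q'$ and every address $w$, the equation $z^j_{q'}=z^j_qw$ holds
for only finitely many $j$. Steps $c_1,\ldots,c_r$ \emph{meet} the request
iff eventually, for the word $x$ there are $j\in\omega$ and $y\in A_j$ such
that
$$
 (xc_1,\ldots,xc_r)=(yz^j_1,\ldots,yz_r^j).
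$$
\end{defn}

\begin{lem}\label{system}
There is a set of steps with the following properties.
\begin{enumerate}
\item If $v\neq w$ are addresses, then eventually $xv\neq xw$.
\item For each $s\in S$ there is a step $[s]$ with label $s$. For each
operator $\sigma$ there is a step $\langle\sigma\rangle$ with label $0$ and
$\chi_{\langle\sigma\rangle}=\sigma$.
\item Each request is met by distinct steps $c_1,\ldots,c_r$ of label $0$,
where $\chi_{c_1}$ is the identity and $\chi_{c_q}=0$ for $q>1$.
\end{enumerate}
\end{lem}

\begin{proof}
For addresses $v,w$ and a real $\rho$, write $v\lv_\rho w$ iff for each $l$
the following holds eventually:
\begin{equation}\label{leave}
\parbox{0.8\textwidth}{$xv\neq xw$, and if $xv\sqsubseteq xw$, then the
letter following $xv$ in $xw$ begins with $\rho{\upharpoonright}l$.}
\end{equation}
Call a set of steps \emph{free} iff for all addresses $v\neq w$ there is
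$\rho$ with $v\lv_\rho w$. This is stronger than (1).

Start with the steps required in (2). Give them distinct tags beginning with
$0$, put $xc=x*\alpha_c$, and let each $\chi_{[s]}$ be the identity. We then
proceed in $\cont$ stages. At stage $\xi$ we choose a countable set
$\Lambda_\xi$ of reals and add finitely many steps. They share one previously
unused tag, which begins with $1$ and lies outside
$\bigcup_{\eta\leq\xi}\Lambda_\eta$. Such a tag exists, since fewer than
$\cont$ reals beginning with $1$ are excluded. Call an address a
\emph{$\Lambda$-address} iff all its tags lie in $\Lambda$. Observe that the
$\Lambda_\xi$-addresses are countable in number and all exist before stage
$\xi$. We will ensure:
\begin{quote}
$(*)_\xi$\quad If $c\neq c'$ are added at stage $\xi$ and $v,v'$ are
$\Lambda_\xi$-addresses, then $cv\lv_\rho c'v'$ for some
$\rho\in\Lambda_\xi$.
\end{quote}

\emph{Freeness.} We first show that the steps constructed up to any point are
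free, provided that $(*)_\eta$ holds for all stages $\eta$ completed so far.
Let $v\neq w$. Since open sets are closed under extension, $v\lv_\rho w$
implies $zv\lv_\rho zw$. So we may assume that $v$ and $w$ do not begin with
the same step. If $v=\emp$, take for $\rho$ the first tag of $w$. If $w=\emp$,
or if the first tags of $v$ and $w$ differ, then eventually
$xv\not\sqsubseteq xw$, and any $\rho$ will do.

Otherwise $v=cv_0v_1$ and $w=c'w_0w_1$, where $c\neq c'$ were added at the
same stage $\eta$, and $v_0,w_0$ are $\Lambda_\eta$-addresses of maximal
length. By $(*)_\eta$ there are $\rho,\rho'\in\Lambda_\eta$ with
$cv_0\lv_\rho c'w_0$ and $c'w_0\lv_{\rho'}cv_0$. The first tags of $v_1$ and
$w_1$, if they exist, differ from $\rho$ and $\rho'$. Hence eventually the
words $g=xcv_0$ and $h=xc'w_0$ are distinct, and one of the following holds.
\begin{itemize}
\item $g$ and $h$ are incomparable. Then so are $xv$ and $xw$.
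\item $g\sqsubset h$ and $v_1\neq\emp$, or $h\sqsubset g$ and $w_1\neq\emp$.
Then $xv$ and $xw$ differ at the letter following the shorter one of $g,h$.
\item $h\sqsubset g$ and $w_1=\emp$. Then $xw\sqsubset xv$.
\item $g\sqsubset h$ and $v_1=\emp$. Then the letter following $xv$ in $xw$
is the letter following $g$ in $h$.
\end{itemize}
Therefore $v\lv_\rho w$.

\emph{Stage $\xi$.} Suppose that we are given a request involving only
existing steps. Consider a quadruple $\tau=(q,q',v,v')$, where $q\neq q'$ and
$v,v'$ are addresses. If $z^j_qv=z^j_{q'}v'$, then one of $z^j_q,z^j_{q'}$
arises from the other by appending an initial segment of $v$ or of $v'$. This
happens for only finitely many $j$. For the other $j$, freeness yields a real
$\rho_{\tau,j}$ with $z^j_qv\lv_{\rho_{\tau,j}}z^j_{q'}v'$. Let $\rho_\tau$ be
the limit of these reals along a fixed non-principal ultrafilter on $\omega$.
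Closing off in $\omega$ rounds, we find a countable $\Lambda_\xi$ which
contains $\rho_\tau$ whenever $v,v'$ are $\Lambda_\xi$-addresses. List the at
most countably many quadruples of this kind.

For each $l\in\omega$, choose $j_l$ such that $\rho_{\tau,j_l}$ is defined and
$\rho_{\tau,j_l}{\upharpoonright}l=\rho_\tau{\upharpoonright}l$ for the first
$l$ quadruples $\tau$ of the list. Then choose open sets
$G_0\supseteq G_1\supseteq\cdots$ in $U$ such that each $x\in G_l$
\begin{itemize}
\item has length at least $l$ and lies in $O_{A_{j_l}}$, and
\item satisfies \eqref{leave} for $z_q^{j_l}v$, $z^{j_l}_{q'}v'$, $\rho_\tau$
and $l$, for each of the first $l$ quadruples $\tau=(q,q',v,v')$.
\end{itemize}
Let $\alpha$ be the new tag. For $x\notin G_0$ put $xc_q=x*\alpha$. For
$x\in G_0$, let $l$ be maximal with $x\in G_l$, choose $y\in A_{j_l}$ with
$x*\alpha\sqsubseteq y$, and put $xc_q=yz_q^{j_l}$ for all $q$. Assign labels
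and maps $\chi$ as in (3). These steps meet the request. Since $G_l$ is open
we have $y\in G_l$, and so $c_qv\lv_{\rho_\tau}c_{q'}v'$ for every listed
$\tau$. This is $(*)_\xi$.

Finally, name the steps of stage $\xi$ by pairs $(\xi,q)$. There are only
$\cont^{\aleph_0}=\cont$ potential requests. Assign each of them to
unboundedly many stages, and do nothing at a stage whose request mentions a
step that does not exist at that time. As $\cont$ has uncountable cofinality,
every request is met.
\end{proof}

\subsection*{Part 4: From semilattices to clones}

Fix steps as in Lemma~\ref{system}. The operations on $X$ act pointwise on
$X^X$, and hence on the ultrapower $X^X/U$. Distinct addresses define
distinct elements of the ultrapower, and we identify them with these
elements. Call an element of the ultrapower \emph{small} iff it has a
representative whose range lies in $J$. If $\pi(g(x))=\pi(x)$ for $U$-almost
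all $x$, then $g$ is not small; in particular, no address is small. Let $P$
consist of the addresses and the small elements, and give every small element
the label $0$.

\begin{defn}
For $\theta\in\Con(S)$, an $n$-ary operation $f$ belongs to $\D_\theta$ iff
for every $a=(a_1,\ldots,a_n)\in P^n$, either $f(a)$ is small, or $f(a)$ is an
address such that
\begin{itemize}
\item some $a_i$ is an address which is an initial segment of $f(a)$, and
\item $\ell(f(a))\pe_\theta\ell(a_1)\vee\cdots\vee\ell(a_n)$.
\end{itemize}
\end{defn}

Both conditions are preserved by composition, so $\D_\theta$ is a clone. Write
$\D_0$ and $\D_1$ for the clones belonging to the least and the greatest
congruence. If $f\in\M$, then $f(a)$ is small or equals some $a_i$; hence
$\M\subseteq\D_0$.

Also $\D_1\subseteq\C_J$. Indeed, suppose that $A\in J$ and
$Z=\pi[f[A^n]]\in p$. Choose maps $a_1,\ldots,a_n:X\to A$ such that
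$f(a_1(x),\ldots,a_n(x))$ has first letter $\pi(x)$ whenever $\pi(x)\in Z$.
The $a_i$ are small and $f(a)$ is not, so $f\notin\D_1$.

We will show that $\theta\mapsto\D_\theta$ is an isomorphism from $\Con(S)$
onto $[\D_0,\D_1]$.

\begin{defn}
An $n$-ary \emph{shape} $\tau$ consists of a set $E\subseteq\{1,\ldots,n\}$,
an index $k\in E$, addresses $w_i$ ($i\in E$) with $w_k=\emp$, and an address
$w$. Its \emph{elementary operation} is
$$
 e_\tau(x_1,\ldots,x_n)=
 \begin{cases}
 x_kw&\text{if $x_i=x_kw_i$ for all $i\in E$,}\\
 x_k&\text{otherwise.}
 \end{cases}
$$
The shape is \emph{valid} for an entailment $\pe$ iff
$\ell(w)\pe\bigvee_{i\in E}\ell(w_i)$.
\end{defn}

\begin{lem}\label{elem}
If $\tau$ is valid for $\pe_\theta$, then $e_\tau\in\D_\theta$.
\end{lem}

\begin{proof}
Let $a\in P^n$. If $a_k$ is small then so is $e_\tau(a)$, since addresses do
not change first letters. If $a_k$ is an address $v$, then either
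$e_\tau(a)=a_k$, or else $w\neq\emp$, $e_\tau(a)=vw$, and $a_i=vw_i$ for all
$i\in E$. In the latter case,
\[
 \ell(vw)=\chi_v(\ell(w))\pe_\theta\bigvee_{i\in E}\chi_v(\ell(w_i))
 \leq\bigvee_{i\in E}\ell(a_i).\qedhere
\]
\end{proof}

For a clone $\D\supseteq\D_0$ and $s\in S$, let $\D(s)\subseteq X^X$ be the
set of maps $x\mapsto h(x,x[s])$ with $h\in\D$ binary. It contains the
identity and is closed under pointwise application of the operations of $\D$.
Write $t\pe_\D s$ iff $[t]\in\D(s)$.

\begin{lem}\label{ent}
Let $\D\supseteq\D_0$ be a clone.
\begin{enumerate}
\item An address $w$ lies in $\D(s)$ iff $\ell(w)\pe_\D s$. It lies there as
soon as it eventually agrees with a member of $\D(s)$.
\item $\pe_\D$ is an entailment.
\item If $\tau$ is valid for $\pe_\D$, then $e_\tau\in\D$.
\item If $\D=\D_\theta$, then ${\pe_\D}={\pe_\theta}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{elem}, whenever $\ell(w)\leq\ell(w_1)\vee\cdots\vee\ell(w_n)$,
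\begin{equation}\label{convert}
 \text{there is $e\in\D_0$ with $e(x,xw_1,\ldots,xw_n)=xw$ for all $x$.}
\end{equation}

(1) By \eqref{convert}, $w\in\D(s)$ iff $[\ell(w)]\in\D(s)$. Suppose that
$g\in\D(s)$ agrees with $w$ on the open set $G\in U$. Let $h(x,y)$ be $y$ for
$x\in G$, and $xw$ otherwise. For $a_1,a_2\in P$, we have $h(a_1,a_2)=a_2$ if
$a_1$ is an address. If $a_1$ is small, then $h(a_1,a_2)$ is $a_2$ or small.
So $h\in\D_0$, and $xw=h(x,g(x))$ for all $x$.

(2) Transitivity is clear. By \eqref{convert}, $\pe_\D$ contains $\leq$ and
respects joins. Suppose that $x[t]=h(x,x[s])$ for all $x$, where $h\in\D$, and
let $\sigma$ be an operator. Substituting $x\langle\sigma\rangle$ for $x$ gives
$\langle\sigma\rangle[t]=h(\langle\sigma\rangle,\langle\sigma\rangle[s])$. The
two arguments have labels $0$ and $\sigma(s)$, so they lie in
$\D(\sigma(s))$. Hence so does the value, whose label is $\sigma(t)$.

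(3) Put $s=\bigvee_{i\in E}\ell(w_i)$ and $t=\ell(w)$. Using \eqref{convert}
twice, we can pass by operations of $\D$ from $(xw_i)_{i\in E}$, which
includes $x$, to $x[s]$, then to $x[t]$, and then to $xw$. The case
distinction in the definition of $e_\tau$ is made by a conservative
operation.

(4) If $t\pe_\theta s$, then $t\pe_\D s$ by Lemma~\ref{elem}. For the converse,
apply the definition of $\D_\theta$ to the pair $(\emp,[s])$.
\end{proof}

The next lemma is the heart of the proof. It says that, modulo $\D_0$, an
arbitrary operation in $\D_1$ amounts to finitely many shapes.

\begin{lem}\label{key}
Let $f\in\D_1$, and let $\D$ be the clone generated by $\D_0\cup\{f\}$. Then
$f$ is generated by $\D_0$ and finitely many operations $e_\tau$ whose shapes
$\tau$ are valid for $\pe_\D$.
\end{lem}

\begin{proof}
Let $f$ be $n$-ary. Call $a\in P^n$ \emph{active} iff $f(a)$ is an address.
Say that $a$ \emph{fits} a shape iff $a_k$ is an address, $a_i=a_kw_i$ for all
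$i\in E$, and $f(a)=a_kw$. A tuple fits only finitely many shapes, since $E$
and $k$ then determine the addresses. In this proof, ``valid'' means valid
for $\pe_\D$. We show:
\begin{quote}
For every sequence $(a^j)_{j\in\omega}$ of active tuples, there is a valid
shape which $a^j$ fits for infinitely many $j$.
\end{quote}

Put $a^j_0=f(a^j)$. We thin out the sequence three times. First, arrange that
each coordinate $i\in\{0,\ldots,n\}$ is an \emph{address coordinate}, where
all $a^j_i$ are addresses, or a \emph{small coordinate}, where all $a_i^j$
are small.

Second, let $i$ be a small coordinate, and choose representatives
$a^j_i\in X^X$. The images of $U$ under the maps $\pi\circ a_i^j$ are
ultrafilters different from $p$. They do not converge to $p$, because
convergent sequences in $\beta\omega$ are constant from some point on. So
infinitely many of them contain a common set $Z_i\notin p$, and we may assume
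that all of them do.

Third, arrange for each pair $i,i'$ of address coordinates that either there
is one address $w$ with $a^j_{i'}=a^j_iw$ for all $j$, or each $w$ satisfies
this equation for only finitely many $j$. In the first case write
$i\trianglelefteq i'$. This is a quasiorder. Choose representatives
$i_1,\ldots,i_r$ of its minimal classes, with $i_1\trianglelefteq0$, and put
$z_q^j=a^j_{i_q}$. For each address coordinate $i$, fix $q(i)$ and $w_i$ with
$a_i^j=z^j_{q(i)}w_i$ for all $j$, where $q(0)=1$.

Let $A_j\in U$ be the set of words $y$ such that $f$ maps the values of
$a^j_1,\ldots,a^j_n$ at $y$ to the value of $a^j_0$ at $y$, and such that
$\pi(a_i^j(y))\in Z_i$ for all small coordinates $i$. The $A_j$ and the
$z^j_q$ form a request. Let $c_1,\ldots,c_r$ meet it as in
Lemma~\ref{system}(3). Thus for every $x$ in some open $G\in U$ we can fix
$j$ and $y\in A_j$ with $xc_q=yz_q^j$ for all $q$.

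For an address coordinate $i$, put $b_i=c_{q(i)}w_i$. For a small coordinate
$i$, put $b_i(x)=a^j_i(y)$ for $x\in G$, and extend $b_i$ to a map from $X$
into $\pi^{-1}[Z_i]\in J$. By the definition of $A_j$,
\begin{equation}\label{diag}
 f(b_1,\ldots,b_n)\text{ agrees with }c_1w_0\text{ on }G.
\end{equation}

Let $E$ be the set of address coordinates $i\geq1$ with $q(i)=1$. There is
$k\in E$ with $w_k=\emp$. Indeed, if $i_1\neq0$, take $k=i_1$. If $i_1=0$,
then $w_0=\emp$; by \eqref{diag} and since $f\in\D_1$, some address $b_k$ with
$k\geq1$ is an initial segment of $c_1$, and hence equals $c_1$. So
$E$, $k$, $(w_i)_{i\in E}$ and $w_0$ form a shape, which all the $a^j$ of our
subsequence fit.

Put $s=\bigvee_{i\in E}\ell(w_i)$. All of $b_1,\ldots,b_n$ lie in $\D(s)$:
\begin{itemize}
\item for $i\in E$, because $\ell(b_i)=\ell(w_i)\leq s$;
\item for the other address coordinates, because $\ell(b_i)=0$;
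\item for the small coordinates, because $b_i\in\M\subseteq\D$.
\end{itemize}
By \eqref{diag} and Lemma~\ref{ent}(1), $\ell(w_0)=\ell(c_1w_0)\pe_\D s$. So
the shape is valid, and our claim is proved.

It follows that there are finitely many valid shapes $\tau_1,\ldots,\tau_m$
such that each active tuple fits one of them. For otherwise we could choose
active tuples $a^j$ such that $a^j$ fits none of the finitely many valid
shapes fitted by $a^0,\ldots,a^{j-1}$, contradicting the claim.

For $x\in X^n$ and $y\in X^m$, define
$$
 g(x,y)=\begin{cases}
 f(x)&\text{if }y=(e_{\tau_1}(x),\ldots,e_{\tau_m}(x)),\\
 x_1&\text{otherwise.}
 \end{cases}
$$
If $a\in P^n$, then $f(a)$ is small or equal to some $e_{\tau_l}(a)$. Hence
the value of $g$ at any tuple from $P^{n+m}$ is small or is one of the
arguments. Thus $g\in\D_0$, and
$f(x)=g(x,e_{\tau_1}(x),\ldots,e_{\tau_m}(x))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{real}]
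By Lemma~\ref{ent}(4), the map $\theta\mapsto\D_\theta$ is an order embedding.
By Lemmas~\ref{ent}(3) and~\ref{key}, every clone $\D\in[\D_0,\D_1]$ is
generated by $\D_0$ and the operations $e_\tau$ with $\tau$ valid for
$\pe_\D$. So $\D$ is determined by $\pe_\D$. By Lemma~\ref{ent}(2) there is
$\theta$ with ${\pe_\D}={\pe_\theta}$, and then $\D=\D_\theta$.
\end{proof}

\subsection*{Part 5: Finite lattices}

In this part, $L$ is a finite meet-semidistributive lattice. The following
completes the proof of Theorem~\ref{main}.

\begin{prop}\label{finite}
$L$ is isomorphic to an interval of $\Con(S)$ for a countable semilattice with
operators $S$.
\end{prop}

For $a,b,m\in L$, write $a\rhd_m b$ iff $b\leq a$ and every $y\geq b$ with
$y\ngeq a$ satisfies $y\leq m$. Semidistributivity will be used only as
follows: if $a$ covers $b$, then $a\rhd_mb$ for some $m\ngeq a$, namely for
the join $m$ of all $y$ with $y\wedge a=b$.

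We will build an initial segment of $\omega$, whose elements we call
\emph{slots}. Each slot $i$ comes with an element $m_i\in L$ and a set $Q_i$
of smaller slots. A \emph{state} is a finite set $u$ of slots with
$Q_i\subseteq u$ for all $i\in u$. Unions of states are states. One can pass
from a state to any larger one through states, by always adding the least
missing slot. A map $\varphi$ from a set of states into $L$ is \emph{smooth}
iff $\varphi(u)\rhd_{m_i}\varphi(u\cup\{i\})$ whenever both sides are defined.
A smooth map on the set of all states above a given one is antitone.

\begin{lem}\label{path}
Assume that there are finitely many slots, and let $\varphi$ be a smooth map
on the states containing a state $u_0$. Then there are smooth maps
$\varphi=\psi_0,\psi_1,\ldots,\psi_n=0$ on these states and elements
$m'_1,\ldots,m'_n\ngeq\varphi(u_0)$ of $L$ such that
$\psi_{l-1}(u)\rhd_{m'_l}\psi_l(u)$ for all $l$ and $u$.
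\end{lem}

\begin{proof}
We work upwards from the zero map. Let $\psi<\varphi$ be smooth. Choose a
maximal $u$ with $\psi(u)<\varphi(u)$, a cover $a\leq\varphi(u)$ of $\psi(u)$,
and $m\ngeq a$ with $a\rhd_m\psi(u)$. Then $m\ngeq\varphi(u_0)$. Put
$\psi'(v)=\psi(v)\vee a$ for $v\subseteq u$, and $\psi'(v)=\psi(v)$ otherwise.
As $\psi$ and $\varphi$ are antitone, so is $\psi'$; moreover
$\psi<\psi'\leq\varphi$, and $\psi'(v)\rhd_m\psi(v)$ for all $v$.

By finiteness, it remains to see that $\psi'$ is smooth. Let
$y\geq\psi'(v\cup\{i\})$ and $y\ngeq\psi'(v)$. If $y\ngeq\psi(v)$, then
$y\leq m_i$ because $\psi$ is smooth. Otherwise $v\subseteq u$ and $y\ngeq a$,
whence $i\notin u$. Now $u\cup\{i\}=u\cup(v\cup\{i\})$ is a state, and the
maximality of $u$ gives
$$
 \varphi(u\cup\{i\})=\psi(u\cup\{i\})\leq\psi(v\cup\{i\})\leq y.
$$
Since $y\ngeq\varphi(u)$ and $\varphi$ is smooth, $y\leq m_i$.
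\end{proof}

A \emph{formula} is a sequence $i_1\cdots i_nk$, where $n\geq0$, the $i_l$ are
slots, and $k\in L$ (we take $L$ to be disjoint from $\omega$). For a finite
set $\Gamma$ of formulas, put $\Gamma_i=\{w:iw\in\Gamma\}$ and
$i\Gamma=\{iw:w\in\Gamma\}$. The \emph{height} of $\Gamma$ is the greatest
length of its members, and $0$ if $\Gamma$ is empty.

Each slot $i$ will also come with an element $k_i\in L$ and finite sets
$B_i,H_i$ of formulas which involve only smaller slots. By recursion on
height, call a finite $\Gamma$ \emph{admissible} iff for every $i$ with
$\Gamma_i\neq\emptyset$, the set $\Gamma_i$ is admissible,
$H_i\subseteq\Gamma_i$, and $B_i\subseteq\Gamma$. Finite unions of admissible
sets are admissible. Finally, for each $k\in L$ there will be a smooth map
$\varphi_k$ on all states with $\varphi_k(\emptyset)=k$. For admissible
$\Gamma$ we define
\begin{align*}
 \st(\Gamma)&=\{i:\Gamma_i\neq\emptyset\text{ and }d(\Gamma_i,k_i)\leq m_i\},\\
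 d(\Gamma,k)&=\begin{cases}0&\text{if }k\in\Gamma,\\
 \varphi_k(\st(\Gamma))&\text{otherwise,}\end{cases}
\end{align*}
and we require of every slot $i$ that
\begin{equation}\label{slot}
 B_i,H_i\text{ are admissible},\qquad Q_i=\st(B_i),\qquad
 d(H_i,k_i)\nleq m_i.
\end{equation}
This definition makes sense: by simultaneous induction on height, $\st$ is
monotone, hence $\st(\Gamma)$ is a state by \eqref{slot}, and $d(\Gamma,k)$ is
defined and antitone in $\Gamma$. These values do not change when further
slots are added and the $\varphi_k$ are extended.

\begin{lem}\label{build}
The data can be chosen such that the following holds. Let $\Gamma$ be
admissible, let $k\in L$, and let $R$ be a finite set of pairs $(H,k')$, with
$H$ admissible and $k'\in L$, such that
$d(\Gamma,k)\leq\bigvee_{(H,k')\in R}d(H,k')$. Then there are slots
$i_1,\ldots,i_n$ and admissible sets $\Gamma=\Gamma(0),\ldots,\Gamma(n)$ with
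$d(\Gamma(n),k)=0$ and
$$
 (H_{i_l},k_{i_l})\in R,\qquad B_{i_l}=\Gamma(l-1),\qquad
 \Gamma(l)=B_{i_l}\cup i_l(H_{i_l}\cup\{k_{i_l}\}).
$$
\end{lem}

\begin{proof}
Start with no slots, and treat the countably many triples $(\Gamma,k,R)$ one
at a time, each after its slots have appeared. If $k\in\Gamma$, take $n=0$.
Otherwise apply Lemma~\ref{path} to $u_0=\st(\Gamma)$ and the restriction of
$\varphi_k$. Add new slots $i_1<\cdots<i_n$, with $m_{i_l}=m'_l$ and
$Q_{i_l}=u_0\cup\{i_1,\ldots,i_{l-1}\}$. As $m_l'\ngeq d(\Gamma,k)$, we can
choose $(H_{i_l},k_{i_l})\in R$ with $d(H_{i_l},k_{i_l})\nleq m_l'$. Define
$B_{i_l}$ and $\Gamma(l)$ as displayed. Then
$\st(\Gamma(l))=u_0\cup\{i_1,\ldots,i_l\}$, so \eqref{slot} holds.

The new states are the sets $u\cup\{i_1,\ldots,i_l\}$, where $l\geq1$ and
$u\supseteq u_0$ is an old state. At such a state let $\varphi_k$ take the
value $\psi_l(u)$, and let $\varphi_{k'}$ take the value $\varphi_{k'}(u)$ for
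$k'\neq k$. These maps are smooth, and $d(\Gamma(n),k)=\psi_n(u_0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Let $S$ be the semilattice of admissible sets under union, with two operators
for each slot $i$:
$$
 \Gamma\mapsto\Gamma^i:=\Gamma_i\cup H_i,\qquad
 \Gamma\mapsto\sigma_i(\Gamma):=B_i\cup i(\Gamma\cup H_i).
$$
Extend $d$ to all formulas by $d(\Gamma,iw)=d(\Gamma^i,w)$. It is antitone in
$\Gamma$, and $d(\Gamma,w)=0$ for $w\in\Gamma$. For $y\in L$, put
$$
 \Delta\pe_y\Gamma\quad\text{iff}\quad
 d(\Gamma,w)\leq y\text{ for all }w\in\Delta.
$$
This relation contains inclusion and respects unions. It is preserved by both
kinds of operators; for $\sigma_i$, use $\sigma_i(\Gamma)^i=\Gamma\cup H_i$.
Its transitivity follows from this claim:
\begin{quote}
If $\Delta\pe_y\Gamma$ and $d(\Gamma\cup\Delta,w)\leq y$, then
$d(\Gamma,w)\leq y$.
\end{quote}
We prove the claim for all $y,\Gamma,w$ by induction on the height of
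$\Delta$, the case $\Delta=\emptyset$ being trivial. Note that
$\Delta_i\pe_y\Gamma^i$ and $(\Gamma\cup\Delta)^i=\Gamma^i\cup\Delta_i$. This
settles the case where $w$ begins with a slot. So let $w=k\in L$, where we may
assume $k\notin\Gamma\cup\Delta$. For
$i\in\st(\Gamma\cup\Delta)\setminus\st(\Gamma)$, we have
$d(\Gamma^i\cup\Delta_i,k_i)\leq m_i$ and, using \eqref{slot},
$d(\Gamma^i,k_i)\nleq m_i$. By the induction hypothesis,
$\Delta_i\pe_{m_i}\Gamma^i$ fails, so $y\nleq m_i$. Remove these slots $i$
one at a time, passing through states. By smoothness, the value of
$\varphi_k$ stays below $y$. This proves the claim.

So each $\pe_y$ is an entailment. Since $\{k\}\pe_y\emptyset$ iff $k\leq y$,
the map $y\mapsto{\pe_y}$ is an order embedding. It remains to show that every
entailment ${\pe}\supseteq{\pe_0}$ is in its range. Let $y$ be the join of all
$d(H,k)$ with $k\in L$ and $\{k\}\pe H$, and let $R$ be a finite set of such
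pairs $(H,k)$ which attains this join.

If $w\in\Delta\pe\Gamma$, then $d(\Gamma,w)\leq y$. This holds by the
definition of $y$ for $w\in L$, and by induction for $w=iv$, as
$v\in\Delta^i\pe\Gamma^i$. Thus ${\pe}\subseteq{\pe_y}$.

Next, let $k\in L$ and $d(\Gamma,k)\leq y$, and apply Lemma~\ref{build}. For
$i=i_l$ we get
$$
 \Gamma(l)=\sigma_i(\{k_i\})\pe\sigma_i(H_i)\pe_0B_i=\Gamma(l-1).
$$
As $\{k\}\pe_0\Gamma(n)$, it follows that $\{k\}\pe\Gamma$.

Finally, we show by induction on the height of $\Delta$ that
$\Delta\pe_y\Gamma$ implies $\Delta\pe\Gamma$. We have just seen that
$\Delta\cap L\pe\Gamma$. If $\Delta_i\neq\emptyset$, then
$\Delta_i\pe\Gamma^i$ by the induction hypothesis, and so
$$
 \sigma_i(\Delta_i)\pe\sigma_i(\Gamma^i)\pe_0\Gamma\cup B_i.
$$
Here $B_i\subseteq\Delta$ involves only smaller slots. It is therefore
covered by $\Delta\cap L$ and the sets $\sigma_{i'}(\Delta_{i'})$ with $i'<i$
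and $\Delta_{i'}\neq\emptyset$. Induction on $i$ now gives
$\sigma_i(\Delta_i)\pe\Gamma$ whenever $\Delta_i\neq\emptyset$. Together with
$\Delta\cap L$ these sets cover $\Delta$, so $\Delta\pe\Gamma$.
\end{proof}

\subsection*{Part 6: Semidistributivity is not enough in general}

\begin{prop}\label{counter}
There is a meet-semidistributive algebraic lattice with at most $\cont$
compact elements which is not isomorphic to an interval above any ideal clone.
\end{prop}

\begin{proof}
We use the terms $x^{(l)}$ from Part~1, and write $\N=\{1,2,\ldots\}$. In a
finite meet-semidistributive lattice, $x\leq a\vee b$ implies $x^{(l)}=x$ for
large $l$, since the final value $z$ of the sequence satisfies
$x\wedge(a\vee z)=z=x\wedge(b\vee z)$. However, for each $N\in\N$ the identity
$(x\wedge(a\vee b))^{(N)}=x\wedge(a\vee b)$ fails in $M_3$. By Day's theorem,
it fails in a finite meet-semidistributive lattice. Passing to the elements
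below $a\vee b$, we obtain such a lattice $L_N$ with elements $x,a,b$
satisfying $a\vee b=1$ and $x^{(N)}\neq x$.

Consider the product of the lattices $L_{\beta(i)}$ over all pairs
$(i,\beta)\in\N\times\N^\N$. Let $x_i$ have the entry $x$ at the coordinates
with first component $i$, and $0$ elsewhere. Let $a_\beta$ and $b_\beta$ have
the entries $a$ and $b$ at the coordinates with second component $\beta$, and
$1$ elsewhere. Let $K$ be the sublattice generated by these elements together
with $0$ and $1$. In all but finitely many coordinates, a finite set of
generators generates a lattice with at most five elements. So $K$ is locally
finite, and it is meet-semidistributive.

The lattice $L$ of ideals of $K$ is algebraic, and we identify its compact
elements with the elements of $K$. It is meet-semidistributive as well. For
let $A,B,C\in L$ with $C\cap A=C\cap B$, and let $x\in C$ with
$x\leq a\vee b$, $a\in A$, $b\in B$. By induction, all $x^{(l)}$ lie in
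$C\cap A$; by local finiteness, so does $x$.

Suppose that $L$ is an interval of some $\Con(S)$. Passing to a quotient of
$S$, we may assume that its least element is the trivial congruence. Then the
elements of $K$ are finitely generated congruences; fix finite sets of
generating pairs $s\leq t$ for them. Since $x_i\leq1$, there is $n(i)\in\N$
such that each generating pair of $x_i$ is joined by a chain of at most $n(i)$
links, each of which is the image of a generating pair of $1$ under a unary
polynomial of $S$. Since $1=a_\beta\vee b_\beta$, there is $m(\beta)\in\N$
such that each generating pair of $1$ is joined by at most $m(\beta)$ links
from $a_\beta\cup b_\beta$. By Lemma~\ref{chain}, we get $x_i^{(N)}=x_i$ with
respect to $a_\beta,b_\beta$, where $N=n(i)m(\beta)$.

Now define $\beta$ by $\beta(i)=i\cdot n(i)$, and take $i=m(\beta)$. Then
$N=\beta(i)$, so the coordinate $(i,\beta)$ contradicts the choice of $L_N$.
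Thus $L$ fails condition (c) of Theorem~\ref{main}, and hence condition (b).
\end{proof}

\end{document}
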